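\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{\textbf{A characterization of higher differentiability for\\
widely degenerate parabolic problems with $L^2$ data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the equation $u_t-\dv A(Du)=f$, where $A$ is the gradient of a convex function that behaves like $|\xi|^p$, $1<p<\infty$, at infinity and may degenerate arbitrarily on a bounded set. Given a continuous function $\Phi$, we prove that $\Phi(Du)\in L^2_\loc(0,T;W^{1,2}_\loc(\Omega))$ for all weak solutions with $f\in L^2_\loc$ if and only if
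\[
|\Phi(\xi)-\Phi(\eta)|\,|\xi-\eta|\le L\,\langle A(\xi)-A(\eta),\xi-\eta\rangle
\]
for some constant $L$. For $A(\xi)=(|\xi|-1)_+^{p-1}\xi/|\xi|$ this gives the Sobolev regularity of $(|Du|-1)_+^{p-1/2}|Du|^{-3/2}Du$, with optimal behaviour both at the degeneracy set and at infinity. We also show that $u_t\in L^2_\loc$ and, for $p>\frac{2n}{n+2}$, that $Du\in L^{2(p-1)+2p/n}_\loc$. The last exponent is optimal too.
\end{abstract}

\medskip
\noindent{\small\textbf{Key words.} Widely degenerate equations. Higher differentiability. Optimal gradient integrability.}

\smallskip
\noindent{\small\textbf{AMS Classification.} 35B45, 35B65, 35D30, 35K65, 35K92}

\section{Introduction}

This paper deals with the second order regularity of weak solutions to
\begin{equation}\label{model}
u_t-\dv\left((|Du|-1)_+^{p-1}\frac{Du}{|Du|}\right)=f\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
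where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $1<p<\infty$ and $f\in L^2_\loc(\Omega_T)$. The equation models the filtration of a gas that moves only when the pressure gradient exceeds a threshold (see \cite{AP}). There is no diffusion where $|Du|\le1$, so $Du$ need not be weakly differentiable. One therefore looks for nonlinear functions $\Phi$ such that $\Phi(Du)$ has square integrable spatial derivatives.

For $p\ge 2$, Ambrosio and Passarelli di Napoli \cite{AP} proved this for $\Phi(\xi)=(|\xi|-1)_+^{p/2}\xi/|\xi|$ when $f$ has Sobolev regularity in space. Data in $L^2_\loc$ were treated by Gentile and Passarelli di Napoli \cite{GP}. For $p\ge2$ and $\delta\in(0,1)$ they obtained
\begin{equation}\label{GPresult}
\mathcal G_\delta\big((|Du|-1-\delta)_+\big)\in L^2_\loc\big(0,T;W^{1,2}_\loc(\Omega)\big),\qquad
\mathcal G_\delta(t)=\int_0^t\frac{s(s+\delta)^{\frac{p-2}{2}}}{\sqrt{1+\delta+s^2}}\,ds,
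\end{equation}
with an estimate that blows up like $\delta^{-p-2}$, and they deduced that $Du\in L^{p+4/n}_\loc$. The function in \eqref{GPresult} vanishes on a neighbourhood of the degeneracy set and grows like $|Du|^{p/2}$. Ambrosio \cite{A} removed the gap $\delta$ for $p=2$, using a function that vanishes to third order at $|Du|=1$. For $p>2$ his result requires Besov regularity of $f$.

For the elliptic counterpart of \eqref{model}, which comes from congested transport, we refer to \cite{BCS,AGP,ISV}. The closest elliptic result is in the recent preprint of Kim \cite{Kim}. For $p>2$ and $L^2$ data, it identifies $p-\frac12$ as the sharp order of vanishing at the threshold.

When the ellipticity ratio is bounded, the flux itself is a Sobolev function. This was proved by Cianchi and Maz'ya for elliptic equations with Uhlenbeck structure \cite{CM1} and for the Cauchy--Dirichlet problem for the parabolic $p$-Laplacian \cite{CM2}, and by Guarnotta and Mosconi \cite{GM} for elliptic equations with quasiuniformly convex potential. The ellipticity ratio of \eqref{model} is unbounded as $|Du|\downarrow1$, so these results do not apply.

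Our aim is to determine \emph{all} continuous functions of the gradient that are differentiable in the above sense for every datum $f\in L^2_\loc$. We do so for the more general equation
\begin{equation}\label{eq}
u_t-\dv A(Du)=f\qquad\text{in }\Omega_T,\qquad A=DF,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(F1)] $F\in C^1(\R^n)$ is convex, and is normalized by $F(0)=0$ and $DF(0)=0$.
\item[(F2)] There are $K\ge1$ and $\nu\in(0,1]$ such that $F$ is of class $C^2$ in $\{|\xi|>K\}$ and
\[
\nu|\xi|^{p-2}|\omega|^2\le\langle D^2F(\xi)\omega,\omega\rangle\le\nu^{-1}|\xi|^{p-2}|\omega|^2\qquad\text{for }|\xi|>K,\ \omega\in\R^n.
\]
\end{itemize}
In the ball $\{|\xi|\le K\}$ we require no ellipticity, symmetry or second derivatives. Equation \eqref{model} corresponds to $F(\xi)=\frac1p(|\xi|-1)_+^p$ and $K=2$. For a parabolic cylinder $Q_R\Subset\Omega_T$ we set
\[
\mathcal M_R:=\left(\fint_{Q_R}\big(1+|Du|^p\big)\,dz\right)^{\bar p/2}+R^2\fint_{Q_R}|f|^2\,dz,\qquad \bar p:=\max\{p,2\}.
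\]
The power $\bar p/2$ is the usual scaling deficit of degenerate parabolic equations.

\begin{thm}\label{thm1}
Let $n\ge2$ and $1<p<\infty$, assume {\rm(F1)} and {\rm(F2)}, and let $\Phi:\R^n\to\R$ be continuous. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] There is $L\ge0$ such that
\begin{equation}\label{cond}
|\Phi(\xi)-\Phi(\eta)|\,|\xi-\eta|\le L\,\langle A(\xi)-A(\eta),\xi-\eta\rangle\qquad\text{for all }\xi,\eta\in\R^n.
\end{equation}
\item[{\rm(b)}] For every $f\in L^2_\loc(\Omega_T)$ and every weak solution $u$ of \eqref{eq},
\[
\Phi(Du)\in L^2_\loc\big(0,T;W^{1,2}_\loc(\Omega)\big).
\]
\end{itemize}
If they hold, then for every $Q_R\Subset\Omega_T$ we have
\begin{equation}\label{est1}
\fint_{Q_{R/2}}\big|D[\Phi(Du)]\big|^2\,dz\le\frac{c\,L^2}{R^2}\,\mathcal M_R,\qquad c=c(n,p,F).
\end{equation}
If instead there is a bounded set on which the inequality in \eqref{cond} holds for no $L$, then there is a Lipschitz solution with $f\in L^\infty(\Omega_T)$ such that $\Phi(Du)\notin L^1_\loc(0,T;BV_\loc(\Omega))$.
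\end{thm}

The theorem applies to vector valued $\Phi$ component by component. For the model equation the criterion is explicit. We write $\partial_r\Phi(\xi)=\langle D\Phi(\xi),\xi/|\xi|\rangle$ and denote by $D_{\tan}\Phi(\xi)$ the part of $D\Phi(\xi)$ orthogonal to $\xi$.

\begin{corollary}\label{cor}
For equation \eqref{model}, a function $\Phi\in C^0(\R^n)\cap C^1(\{|\xi|>1\})$ has property {\rm(b)} if and only if it is constant on the unit ball and, for some $C\ge0$,
\begin{equation}\label{condmodel}
|\partial_r\Phi(\xi)|\le C\,\frac{(|\xi|-1)^{p-\frac32}}{|\xi|^{\frac12}},\qquad
|D_{\tan}\Phi(\xi)|\le C\,\frac{(|\xi|-1)^{p-1}}{|\xi|}\qquad\text{for }|\xi|>1.
\end{equation}
In this case \eqref{est1} holds with $L=c(p)\,C$. In particular, every weak solution of \eqref{model} with $f\in L^2_\loc(\Omega_T)$ satisfies
\begin{equation}\label{W}
(|Du|-1)_+^{p-\frac12}\,\frac{Du}{|Du|^{\frac32}}\in L^2_\loc\big(0,T;W^{1,2}_\loc(\Omega,\R^n)\big).
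\end{equation}
\end{corollary}

For instance, $(|\xi|-1)_+^{\alpha}|\xi|^{\beta-\alpha}$ with $\alpha>0$ has property (b) exactly when
\[
\alpha\ge p-\tfrac12\qquad\text{and}\qquad\beta\le p-1 .
\]
Compared with \eqref{GPresult}, the gap $\delta$ disappears, the growth at infinity is $p-1$ instead of $p/2$, and all $p>1$ are allowed. The function in \eqref{GPresult} satisfies \eqref{condmodel} with $C^2=2\delta^{-(p-3)_+}$, so \eqref{GPresult} is a special case. For $p=2$ the order of vanishing $3$ of \cite{A} is lowered to $\frac32$.

For stationary solutions with $p>2$, the exponent $p-\frac12$ is due to Kim \cite{Kim}. What we add is the parabolic setting, the full range of $p$, the general operator and the classification of all $\Phi$. Since the flux of \eqref{model} violates \eqref{condmodel} near the unit sphere, Theorem \ref{thm1} also shows that it need not belong to $L^1_\loc(0,T;BV_\loc(\Omega))$, even for bounded $f$.

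To prove that (a) implies (b) we do not differentiate the equation. As in \cite{CM2}, we first estimate $u_t$ and then work on time slices. There we use the classical identity that relates $\tr[(D\sigma)^2]$ to $(\dv\sigma)^2$ for the flux $\sigma=A(Du)$, and the fact that $D\sigma$ is the product of a positive and a symmetric matrix. This idea, and the regularization of $F$ by convolution, are taken from \cite{GM}. In our setting $\tr[(D\sigma)^2]$ does not control $|D\sigma|^2$. The new observation is that it controls $|D[\Phi(Du)]|^2$ under \eqref{cond}, whatever the ellipticity ratio, and that \eqref{cond} is preserved when $\Phi$ and $A$ are mollified together. For $\Phi=A$, condition \eqref{cond} is the $\delta$-monotonicity studied by Kovalev \cite{Ko}. For the converse implication we build solutions whose gradient oscillates along short segments on which \eqref{cond} fails.

The same a priori estimates give the time derivative and the optimal integrability of the gradient.

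\begin{thm}\label{thm2}
Let $n\ge2$ and $1<p<\infty$, assume {\rm(F1)} and {\rm(F2)}, and let $u$ be a weak solution of \eqref{eq} with $f\in L^2_\loc(\Omega_T)$. Then $u_t\in L^2_\loc(\Omega_T)$ and, for every $Q_R=Q_R(x_0,t_0)\Subset\Omega_T$,
\begin{equation}\label{est2}
\esssup_{t_0-R^2/4<t<t_0}\fint_{B_{R/2}}|Du(x,t)|^p\,dx+R^2\fint_{Q_{R/2}}|u_t|^2\,dz\le c\,\mathcal M_R .
\end{equation}
If $p>\frac{2n}{n+2}$, then also
\begin{equation}\label{est3}
\fint_{Q_{R/2}}|Du|^q\,dz\le c\,\mathcal M_R^{1+\frac2n},\qquad q:=2(p-1)+\frac{2p}{n}.
\end{equation}
Here $c=c(n,p,F)$. Moreover, for $p>\frac{2n}{n+2}$ equation \eqref{model} has a weak solution with $f\in L^2(\Omega_T)$ such that $Du\notin L^m_\loc(\Omega_T)$ for every $m>q$.
\end{thm}

The condition $p>\frac{2n}{n+2}$ is equivalent to $q>p$. For $p>2$, the exponent $q$ exceeds the exponent $p+\frac4n$ of \cite{GP} by $(p-2)(1+\frac2n)$.

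\section{Notations and preliminaries}

The letter $c$ denotes a positive constant that may change from line to line. In the a priori estimates it depends only on $n$, $p$ and $F$. We write $z=(x,t)$ and $Q_R(x_0,t_0)=B_R(x_0)\times(t_0-R^2,t_0)$, and omit the centre when it is clear. The operators $D$ and $\dv$ act on $x$. Matrices carry the Frobenius norm, and $p'=p/(p-1)$.

By (F1) we have $F\ge0$. Integrating (F2) along rays gives
\begin{equation}\label{growth}
c^{-1}(1+|\xi|)^p\le1+F(\xi)\le c\,(1+|\xi|)^p,\qquad|A(\xi)|\le c\,(1+|\xi|)^{p-1}.
\end{equation}
In particular $V\mapsto A(V)$ is continuous from $L^p$ to $L^{p'}$ on sets of finite measure.

\begin{definition}
A function $u\in C^0(0,T;L^2(\Omega))\cap L^p_\loc(0,T;W^{1,p}_\loc(\Omega))$ is a weak solution of \eqref{eq} if
\[
\int_{\Omega_T}\big(-u\,\varphi_t+\langle A(Du),D\varphi\rangle\big)\,dz=\int_{\Omega_T}f\varphi\,dz\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T).
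\]
\end{definition}

We use two standard tools, for which we refer to \cite[Chapter I, Proposition 3.1]{DB} and \cite[Lemma 6.1]{Giu} respectively.

\begin{lemma}\label{inter}
Let $B\subset\R^n$ be a ball, $I$ a bounded interval, $1\le m<\infty$, and $w\in L^\infty(I;L^m(B))\cap L^2(I;W^{1,2}_0(B))$. Then
\[
\int_{B\times I}|w|^{2+\frac{2m}{n}}\,dz\le c(n,m)\left(\esssup_{t\in I}\int_B|w|^m\,dx\right)^{\frac2n}\int_{B\times I}|Dw|^2\,dz .
\]
\end{lemma}

\begin{lemma}\label{iter}
Let $Z:[a,b]\to[0,\infty)$ be bounded, and let $C_1,C_2\ge0$ and $\alpha>0$. If
\[
Z(r)\le\tfrac12Z(s)+C_1(s-r)^{-\alpha}+C_2\qquad\text{for }a\le r<s\le b,
\]
then $Z(a)\le c(\alpha)\big(C_1(b-a)^{-\alpha}+C_2\big)$.
\end{lemma}

The next identity is classical. It is also the starting point of \cite{GM}.

\begin{lemma}\label{ident}
If $\sigma\in C^\infty(B,\R^n)$ and $\varphi\in C_0^\infty(B)$, then
\[
\int_B\varphi\,\tr[(D\sigma)^2]\,dx=\int_B\Big(\varphi\,(\dv\sigma)^2+2\langle\sigma,D\varphi\rangle\dv\sigma+\langle D^2\varphi\,\sigma,\sigma\rangle\Big)\,dx .
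\]
\end{lemma}

\begin{proof}
Multiply the pointwise identity
\[
\tr[(D\sigma)^2]=(\dv\sigma)^2-2\dv(\sigma\dv\sigma)+\sum_{i,j}\partial_i\partial_j(\sigma_i\sigma_j)
\]
by $\varphi$ and integrate by parts.
\end{proof}

\subsection{Some algebraic inequalities}

The following lemma links condition \eqref{cond} to Lemma \ref{ident}. Its constant does not depend on the ratio of the eigenvalues of $P$.

\begin{lemma}\label{alg}
Let $P$ and $M$ be symmetric $n\times n$ matrices, with $P$ positive definite, and let $\lambda$ be the least eigenvalue of $P$. Then
\begin{equation}\label{alg0}
\tr[(PM)^2]\ge\lambda^2|M|^2 .
\end{equation}
If $b\in\R^n$ satisfies
\begin{equation}\label{alg1}
|\langle b,\omega\rangle|\,|\omega|\le L\langle P\omega,\omega\rangle\qquad\text{for all }\omega\in\R^n,
\end{equation}
then
\begin{equation}\label{alg2}
\langle b,\zeta\rangle^2\le25L^2\lambda\,\langle P\zeta,\zeta\rangle\qquad\text{for all }\zeta\in\R^n,
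\end{equation}
and
\begin{equation}\label{alg3}
|Mb|^2\le25L^2\,\tr[(PM)^2].
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis with $Pe_j=\lambda_je_j$ and $\lambda_1=\lambda$. Then
\begin{equation}\label{trace}
\tr[(PM)^2]=\sum_j\lambda_j\langle PMe_j,Me_j\rangle\ge\lambda\sum_j\langle PMe_j,Me_j\rangle,
\end{equation}
which gives \eqref{alg0}.

To prove \eqref{alg2} we may assume, by homogeneity, that $\langle P\zeta,\zeta\rangle=\lambda$ and $\langle\zeta,e_1\rangle\ge0$. The vector $\omega=e_1+\zeta$ then satisfies $|\omega|\ge1$ and $\langle P\omega,\omega\rangle\le4\lambda$. Applying \eqref{alg1} to $\omega$ and to $e_1$, we get
\[
|\langle b,\zeta\rangle|\le|\langle b,\omega\rangle|+|\langle b,e_1\rangle|\le5L\lambda,
\]
which is \eqref{alg2}. Finally $|Mb|^2=\sum_j\langle b,Me_j\rangle^2$, so \eqref{alg3} follows from \eqref{alg2} with $\zeta=Me_j$ and from \eqref{trace}.
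\end{proof}

For the model operator, condition \eqref{cond} takes the following form.

\begin{lemma}\label{modellemma}
Let $A(\xi)=(|\xi|-1)_+^{p-1}\xi/|\xi|$ and $\Phi\in C^0(\R^n)\cap C^1(\{|\xi|>1\})$. Then \eqref{cond} holds for some $L$ if and only if $\Phi$ is constant on the unit ball and \eqref{condmodel} holds for some $C$. One can take $L=2C/\min\{1,p-1\}$.
\end{lemma}

\begin{proof}
For $|\xi|>1$ put
\[
a_1=(|\xi|-1)^{p-2},\qquad a_2=\frac{(|\xi|-1)^{p-1}}{|\xi|}\le a_1 .
\]
The matrix $DA(\xi)$ has the eigenvalue $(p-1)a_1$ in the direction of $\xi$ and the eigenvalue $a_2$ on $\xi^\perp$. The bounds \eqref{condmodel} read $|\partial_r\Phi|\le C\sqrt{a_1a_2}$ and $|D_{\tan}\Phi|\le Ca_2$.

Assume \eqref{cond}. Then $\Phi$ is constant on the unit ball, where $A=0$. For $|\xi|>1$, take $\eta=\xi+s\omega$, divide by $s^2$ and let $s\to0$. This gives \eqref{alg1} with $b=D\Phi(\xi)$ and $P=DA(\xi)$. Since $\lambda\le a_2$, inequality \eqref{alg2} with radial and tangential $\zeta$ yields \eqref{condmodel}. Note that the bounds at $\xi$ use \eqref{cond} only near $\xi$.

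Conversely, split $\omega$ into its radial and tangential parts $\omega_r$ and $\omega_{\tan}$. By \eqref{condmodel}, Young's inequality and $a_2\le a_1$,
\begin{align*}
|\langle D\Phi(\xi),\omega\rangle|\,|\omega|&\le C\big(\sqrt{a_1a_2}\,|\omega_r||\omega|+a_2|\omega|^2\big)\\
&\le2C\big(a_1|\omega_r|^2+a_2|\omega_{\tan}|^2\big)\le L\langle DA(\xi)\omega,\omega\rangle
\end{align*}
for $|\xi|>1$. For $|\xi|<1$ both $D\Phi$ and $DA$ vanish. A line meets the unit sphere at most twice. Hence, for all $\xi$ and all unit vectors $\omega$, the continuous functions $s\mapsto L\langle A(\xi+s\omega),\omega\rangle\pm\Phi(\xi+s\omega)$ are nondecreasing. This is \eqref{cond}.
\end{proof}

\section{The regularization}

Let $\rho_\eps$, $0<\eps\le1$, be the standard radial mollifiers on $\R^n$, and set
\[
F_\eps(\xi):=1+(F*\rho_\eps)(\xi)+\frac\eps2|\xi|^2,\qquad A_\eps:=DF_\eps,\qquad\Phi_\eps:=\Phi*\rho_\eps .
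\]
As $\eps\to0$ these converge locally uniformly to $1+F$, $A$ and $\Phi$. Jensen's inequality gives $F*\rho_\eps\ge F$. Therefore \eqref{growth} and (F2) imply, with $c$ independent of $\eps$,
\begin{gather}
(1+|\xi|)^p\le c\,F_\eps(\xi),\qquad|A_\eps(\xi)|^2\le c\,(1+|\xi|)^{2p-2}+c\,F_\eps(\xi)\qquad\text{for }\xi\in\R^n,\label{growtheps}\\
DA_\eps(\xi)\ge c^{-1}|\xi|^{p-2}\,\mathrm{Id}\qquad\text{for }|\xi|\ge K_1:=2K+2 .\label{elleps}
\end{gather}
If \eqref{cond} holds, we write it at the points $\xi-y$ and $\eta-y$ and integrate against $\rho_\eps(y)$. This gives
\begin{equation}\label{condeps}
|\Phi_\eps(\xi)-\Phi_\eps(\eta)|\,|\xi-\eta|\le L\,\langle A_\eps(\xi)-A_\eps(\eta),\xi-\eta\rangle\qquad\text{for all }\xi,\eta\in\R^n.
\end{equation}

In this section the cylinders $Q_r$ have vertex at the origin. Let $Q'=B_1\times(-1,\tau)$ with $\tau>0$, and let $g,\bar v\in C^\infty(\overline{Q'})$. We consider the problem
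\begin{equation}\label{app}
\begin{cases}
v_t-\dv A_\eps(Dv)=g&\text{in }Q',\\
v=\bar v&\text{on the parabolic boundary of }Q'.
\end{cases}
\end{equation}
The field $A_\eps$ is smooth. The eigenvalues of the symmetric matrix $DA_\eps(\xi)$ lie between two positive multiples, depending on $\eps$, of $(1+|\xi|)^{\bar p-2}$. So \eqref{app} is a nondegenerate scalar problem with standard growth $\bar p\ge2$ and smooth data, and the following classical facts apply.

By the theory of monotone operators \cite[Chapter 2]{Lions}, there is a unique solution $v\in C^0([-1,\tau];L^2(B_1))$ with $v-\bar v\in L^{\bar p}(-1,\tau;W^{1,\bar p}_0(B_1))$, and $v-\bar v$ is an admissible test function. Its spatial gradient is locally bounded (see \cite[Chapter VIII]{DB} and \cite{KM}). The equation is then locally uniformly parabolic, and the De Giorgi--Nash and Schauder theories \cite{LSU} give $v\in C^\infty(Q')$. We use these facts only qualitatively.

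\subsection{Uniform a priori estimates}

For the solution $v$ of \eqref{app} we set
\[
\sigma:=A_\eps(Dv),\qquad\mathcal T:=\tr[(D\sigma)^2]=\tr\big[(DA_\eps(Dv)\,D^2v)^2\big].
\]
By \eqref{alg0}, $\mathcal T\ge0$. If \eqref{cond} holds, then letting $\eta\to\xi$ in \eqref{condeps} gives \eqref{alg1} with $b=D\Phi_\eps(\xi)$ and $P=DA_\eps(\xi)$. Hence \eqref{alg3} with $M=D^2v$ yields
\begin{equation}\label{pointwise}
\big|D[\Phi_\eps(Dv)]\big|^2\le25L^2\,\mathcal T\qquad\text{in }Q'.
\end{equation}

\begin{lemma}\label{apriori}
Let $q=2(p-1)+\frac{2p}{n}$, and set
\[
\mathcal E:=\int_{Q_1}F_\eps(Dv)\,dz,\qquad G:=\int_{Q_1}g^2\,dz .
\]
Then, with $c=c(n,p,F)$,
\begin{gather}
\sup_{-1/4<t<0}\int_{B_{1/2}}|Dv|^p\,dx+\int_{Q_{1/2}}\big(v_t^2+|\sigma|^2+\mathcal T\big)\,dz\le c\,\big(\mathcal E^{\bar p/2}+G\big),\label{ap1}\\
\int_{Q_{1/2}}|Dv|^q\,dz\le c\,\big(\mathcal E^{\bar p/2}+G\big)^{1+\frac2n}.\label{ap2}
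\end{gather}
\end{lemma}

\begin{proof}
Put $U=1+|Dv|$ and
\[
Z(s):=\mathcal E+G+\int_{Q_s}U^{2p-2}\,dz,\qquad\tfrac12\le s\le\tfrac78 .
\]
The function $Z$ is bounded because $Q_{7/8}\Subset Q'$. By \eqref{growtheps},
\begin{equation}\label{sigma}
\int_{Q_s}|\sigma|^2\,dz\le c\,Z(s).
\end{equation}
Fix $\frac12\le r<s\le\frac78$ and let $\varrho=(r+s)/2$. Choose a smooth function $\zeta$ with $0\le\zeta\le1$ that equals $1$ on $Q_\varrho$, vanishes near the parabolic boundary of $Q_s$, and satisfies
\[
|D\zeta|^2+|D^2\zeta|+|\zeta_t|\le c\,(s-r)^{-2}.
\]

\emph{The time derivative.} We multiply the equation by $\zeta^2v_t$ and integrate over $B_s$. Since $\langle\sigma,Dv_t\rangle=\partial_t[F_\eps(Dv)]$, we find
\[
\int_{B_s}\zeta^2v_t^2\,dx+\frac{d}{dt}\int_{B_s}\zeta^2F_\eps(Dv)\,dx
=\int_{B_s}\Big(\zeta^2gv_t-2\zeta v_t\langle\sigma,D\zeta\rangle+2\zeta\zeta_tF_\eps(Dv)\Big)\,dx .
\]
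We absorb the terms containing $v_t$ by Young's inequality and integrate in time. By \eqref{growtheps} and \eqref{sigma},
\begin{equation}\label{step1}
\sup_{-s^2<t<0}\int_{B_s}\zeta^2U^p\,dx+\int_{Q_s}\zeta^2v_t^2\,dz\le\frac{c\,Z(s)}{(s-r)^2}.
\end{equation}

\emph{The spatial derivatives.} We apply Lemma \ref{ident} on each time slice with $\varphi=\zeta^2$. Since $\dv\sigma=v_t-g$, Young's inequality, \eqref{sigma} and \eqref{step1} give
\begin{equation}\label{step2}
\int_{Q_\varrho}\mathcal T\,dz\le c\int_{Q_s}\zeta^2(v_t-g)^2\,dz+\frac{c}{(s-r)^2}\int_{Q_s}|\sigma|^2\,dz\le\frac{c\,Z(s)}{(s-r)^2}.
\end{equation}

\emph{The gain of integrability.} The function $w=\max\{|Dv|,K_1\}^{p-1}$ is locally Lipschitz and comparable to $U^{p-1}$. By \eqref{elleps} and \eqref{alg0},
\[
|Dw|^2\le(p-1)^2|Dv|^{2p-4}|D^2v|^2\le c\,\mathcal T\qquad\text{where }|Dv|>K_1,
\]
and $Dw=0$ almost everywhere on the remaining set. Take $\eta\in C_0^\infty(B_\varrho)$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|D\eta|\le c/(s-r)$. By \eqref{step1} and \eqref{step2},
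\[
\sup_{-\varrho^2<t<0}\int_{B_\varrho}(\eta w)^{p'}\,dx+\int_{Q_\varrho}|D(\eta w)|^2\,dz\le\frac{c\,Z(s)}{(s-r)^2}.
\]
Since $(p-1)(2+2p'/n)=q$, Lemma \ref{inter} with $m=p'$ gives
\begin{equation}\label{step3}
\int_{Q_r}U^q\,dz\le c\left(\frac{Z(s)}{(s-r)^2}\right)^{1+\frac2n}.
\end{equation}

\emph{The bound for $Z$.} We claim that
\begin{equation}\label{Zbound}
Z(3/4)\le c\,\big(\mathcal E^{\bar p/2}+G\big).
\end{equation}
For $p\le2$ this follows from $U^{2p-2}\le U^p\le cF_\eps(Dv)$. For $p>2$ we set
\[
\theta=\frac{n(p-2)}{n(p-2)+2p},\qquad\gamma=\theta\Big(1+\frac2n\Big).
\]
Then
\[
2p-2=\theta q+(1-\theta)p,\qquad1-\gamma=\frac{4}{n(p-2)+2p}>0,\qquad\frac{1-\theta}{1-\gamma}=\frac p2 .
\]
H\"older's inequality, \eqref{step3} and Young's inequality imply
\begin{align*}
Z(r)&\le\mathcal E+G+c\,\mathcal E^{1-\theta}\left(\frac{Z(s)}{(s-r)^2}\right)^{\gamma}\\
&\le\frac12Z(s)+c\,(s-r)^{-\frac{2\gamma}{1-\gamma}}\,\mathcal E^{p/2}+\mathcal E+G .
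\end{align*}
Since $\mathcal E\ge|Q_1|$, we have $\mathcal E\le c\,\mathcal E^{p/2}$. So Lemma \ref{iter} on $[\frac34,\frac78]$ gives \eqref{Zbound}.

The lemma follows from \eqref{Zbound} and from \eqref{sigma}--\eqref{step3} with $r=\frac12$ and $s=\frac34$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

In Steps 1 and 2 we transfer the a priori estimates to $u$ and prove that (a) implies (b). In Steps 3--5 we prove the converse and the last assertion of the theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1: the comparison estimate.} This step does not involve $\Phi$. Let $Q_R(x_0,t_0)\Subset\Omega_T$. The function $R^{-1}u(x_0+Rx,t_0+R^2t)$ solves the same equation with datum $Rf(x_0+Rx,t_0+R^2t)$, and \eqref{est1}, \eqref{est2} and \eqref{est3} are invariant under this change of variables. So we may assume that $Q_R=Q_1$ and that $u$ is a solution in a neighbourhood of $\overline{Q'}$, for some $\tau>0$.

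Let $u_k$, $S_k$ and $f_k$ be the space-time mollifications of $u$, $A(Du)$ and $f$ at scale $1/k$, with $k$ large. They are smooth on $\overline{Q'}$ and satisfy
\begin{equation}\label{moll}
\partial_tu_k-\dv S_k=f_k .
\end{equation}
On $Q'$ we have $u_k\to u$ and $f_k\to f$ in $L^2$, and $Du_k\to Du$ in $L^p$. Both $S_k$ and $A(Du_k)$ converge to $A(Du)$ in $L^{p'}$.

Choose $0<\eps_k\le1/k$ so small that
\[
|A_{\eps_k}-A|+|F_{\eps_k}-1-F|\le1/k\qquad\text{on the compact set }Du_k(\overline{Q'}).
\]
We write $F_k$, $A_k$, $\Phi_k$ for $F_{\eps_k}$, $A_{\eps_k}$, $\Phi_{\eps_k}$. Then
\begin{equation}\label{error}
\|S_k-A_k(Du_k)\|_{L^{p'}(Q_1)}\to0 .
\end{equation}
Let $v_k$ solve \eqref{app} with $\eps=\eps_k$, $g=f_k$ and $\bar v=u_k$. We subtract \eqref{moll} and test with $v_k-u_k$. For every $t\in(-1,0]$ we get
\begin{equation}\label{energy}
\frac12\int_{B_1}|v_k-u_k|^2(x,t)\,dx+\int_{B_1\times(-1,t)}\langle A_k(Dv_k)-S_k,Dv_k-Du_k\rangle\,dz=0 .
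\end{equation}
By convexity, $F_k(Dv_k)\le F_k(Du_k)+\langle A_k(Dv_k),Dv_k-Du_k\rangle$. Hence \eqref{energy} with $t=0$, Young's inequality and \eqref{growtheps} give
\begin{align*}
\int_{Q_1}F_k(Dv_k)\,dz&\le\int_{Q_1}\Big(F_k(Du_k)+|S_k|\big(|Dv_k|+|Du_k|\big)\Big)\,dz\\
&\le\frac12\int_{Q_1}F_k(Dv_k)\,dz+c\int_{Q_1}\big(F_k(Du_k)+|S_k|^{p'}\big)\,dz .
\end{align*}
All these integrals are finite, and we conclude that
\begin{equation}\label{energybound}
\limsup_{k\to\infty}\int_{Q_1}F_k(Dv_k)\,dz\le c\int_{Q_1}\big(1+|Du|^p\big)\,dz .
\end{equation}
In particular $Dv_k$ is bounded in $L^p(Q_1)$. Using \eqref{error} in \eqref{energy}, we now obtain
\begin{equation}\label{comp}
\sup_{-1<t<0}\int_{B_1}|v_k-u_k|^2\,dx+\int_{Q_1}\langle A_k(Dv_k)-A_k(Du_k),Dv_k-Du_k\rangle\,dz\longrightarrow0 .
\end{equation}
Both terms are nonnegative. It follows that
\begin{equation}\label{conv}
v_k\to u\quad\text{in }L^2(Q_1),\qquad Dv_k\rightharpoonup Du\quad\text{weakly in }L^p(Q_1).
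\end{equation}

\textbf{Step 2: (a) implies (b).} Assume \eqref{cond}. By \eqref{condeps} and \eqref{comp}, along a subsequence we have, at almost every point of $Q_1$,
\[
Du_k\to Du\qquad\text{and}\qquad|\Phi_k(Dv_k)-\Phi_k(Du_k)|\,|Dv_k-Du_k|\to0 .
\]
Fix such a point. Every subsequence has a further subsequence along which one of the two factors tends to zero. In either case $\Phi_k(Dv_k)\to\Phi(Du)$ along it, because $\Phi_k\to\Phi$ locally uniformly. Therefore $\Phi_k(Dv_k)\to\Phi(Du)$ almost everywhere in $Q_1$.

By \eqref{condeps} we have $|\Phi_k(\xi)-\Phi_k(0)|\le L|A_k(\xi)-A_k(0)|$. So \eqref{ap1} and \eqref{energybound} show that $\Phi_k(Dv_k)$ is bounded in $L^2(Q_{1/2})$, and it converges weakly there to $\Phi(Du)$. By \eqref{pointwise}, \eqref{ap1} and \eqref{energybound},
\[
\limsup_{k\to\infty}\int_{Q_{1/2}}\big|D[\Phi_k(Dv_k)]\big|^2\,dz\le c\,L^2\mathcal M_1 .
\]
Thus $D[\Phi(Du)]\in L^2(Q_{1/2})$, and \eqref{est1} follows by lower semicontinuity. A covering argument gives (b).

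\medskip
\textbf{Step 3: localizing the failure of (a).} For a unit vector $\omega$ and $d>0$, we call the segment $[\eta,\eta+d\omega]$ \emph{$L$-bad} if
\[
|\Phi(\eta+d\omega)-\Phi(\eta)|>L\,\langle A(\eta+d\omega)-A(\eta),\omega\rangle .
\]
The right-hand side is nonnegative and additive under subdivision, while the left-hand side is subadditive. So one of the two halves of an $L$-bad segment is $L$-bad.

Assume that (a) fails. Repeated bisection gives, for every $k\ge1$, a point $\xi_k$ and a unit vector $\omega_k$ such that
\begin{equation}\label{bad}
\text{$\xi_k$ lies on arbitrarily short $8^k$-bad segments of direction $\omega_k$.}
\end{equation}
This property is preserved if we pass to a subsequence and relabel it. We may therefore assume that $(\xi_k)$ converges or that $|\xi_k|\to\infty$. If \eqref{cond} fails on a bounded set for every $L$, the points $\xi_k$ can be chosen in the convex hull of that set, and we are in the first case.

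From now on constants may also depend on $\Omega$ and $T$, but not on $k$. After a translation, we fix a ball $B\Subset\Omega$ centred at the origin. We set
\[
\ell_k=2^{-k-2}T,\qquad I_k=\big(\tfrac T2+\ell_k,\tfrac T2+2\ell_k\big).
\]
The intervals $I_k$ are pairwise disjoint and contained in $(\frac T2,\frac{3T}4)$.

\medskip
\textbf{Step 4: the case $\xi_k\to\xi_\infty$.} Passing to a subsequence, we assume $|\xi_k-\xi_\infty|\le\ell_k$. By \eqref{bad} there are $8^k$-bad segments $[\eta_k,\eta_k+d_k\omega_k]$ with $d_k\le\ell_k$ and $|\eta_k-\xi_\infty|\le2\ell_k$. Set
\[
J_k=|\Phi(\eta_k+d_k\omega_k)-\Phi(\eta_k)|,\qquad
b_k(s)=\langle A(\eta_k+s\omega_k)-A(\eta_k),\omega_k\rangle\quad(0\le s\le d_k).
\]
Then $J_k>0$ and $J_k\to0$. The function $b_k$ is continuous and nondecreasing, with $b_k(0)=0$ and $b_k(d_k)<8^{-k}J_k$. Hence
\[
\psi_k(s)=\frac{s}{d_k}+\frac{8^kb_k(s)}{J_k}
\]
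is an increasing homeomorphism of $[0,d_k]$ onto an interval $[0,m_k]$ with $1\le m_k\le2$. For $\theta\in[0,1]$ define $\alpha_k(\theta)=\psi_k^{-1}(m_k\theta)$. Since both terms of $\psi_k$ are nondecreasing,
\begin{equation}\label{lip}
\alpha_k(0)=0,\quad\alpha_k(1)=d_k,\quad\operatorname{Lip}(\alpha_k)\le2d_k,\quad\operatorname{Lip}(b_k\circ\alpha_k)\le2\cdot8^{-k}J_k .
\end{equation}

Choose $\chi_k,\tilde\chi_k\in C_0^\infty(I_k)$ with values in $[0,1]$ and derivatives bounded by $c/\ell_k$, such that $\chi_k=1$ on the middle third of $I_k$ and $\tilde\chi_k=1$ on the support of $\chi_k$. With $N_k=8^k/J_k$, we define
\[
u(x,t)=\langle\xi_\infty,x\rangle+\sum_{k\ge1}\left[\tilde\chi_k(t)\langle\eta_k-\xi_\infty,x\rangle+\int_0^{\langle\omega_k,x\rangle}\alpha_k\big(\chi_k(t)\sin^2(N_ky)\big)\,dy\right].
\]
The summands have disjoint supports in time. They are uniformly Lipschitz on $\Omega_T$, by \eqref{lip} and because $|\eta_k-\xi_\infty|+d_k\le3\ell_k$. So $u$ is Lipschitz on $\Omega_T$.

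If $\chi_k(t)=0$ for all $k$, then $u(\cdot,t)$ is affine and $\dv A(Du)=0$. If $\chi_k(t)\ne0$, then
\[
Du=\eta_k+\alpha_k\big(\chi_k(t)\sin^2(N_ky)\big)\,\omega_k,\qquad y=\langle\omega_k,x\rangle .
\]
In this case $A(Du)$ depends on $x$ only through $y$, so in the sense of distributions
\[
\dv A(Du)=\partial_y\Big[(b_k\circ\alpha_k)\big(\chi_k(t)\sin^2(N_ky)\big)\Big].
\]
By \eqref{lip}, this is bounded in absolute value by $2\cdot8^{-k}J_kN_k=2$. Thus $u$ is a weak solution of \eqref{eq} with $f:=u_t-\dv A(Du)\in L^\infty(\Omega_T)$.

For $t$ in the middle third of $I_k$, the function $\Phi(Du(\cdot,t))$ is a continuous function of $y$ whose values at consecutive multiples of $\pi/(2N_k)$ differ by $J_k$. Since $N_k\to\infty$, for large $k$ its total variation in $B$ is at least $c^{-1}N_kJ_k=c^{-1}8^k$. The integral over $I_k$ of the total variation is then at least $c^{-1}4^k$. Hence $\Phi(Du)\notin L^1(\frac T2,\frac{3T}4;BV(B))$. So (b) fails, and the last assertion of the theorem is proved as well.

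\medskip
\textbf{Step 5: the case $|\xi_k|\to\infty$.} Passing to a subsequence, we find a unit vector $e$ with $\langle\xi_k,e\rangle>3K$ for all $k$. Put $\xi_0=3Ke$. For smooth compactly supported $\phi$ with $|\xi_0+D\phi|>K$, set
\[
\mathcal L\phi:=\phi_t-\dv A(\xi_0+D\phi),\qquad[\phi]:=\|\phi\|_{L^\infty}+\|D\phi\|_{L^p}+\|\mathcal L\phi\|_{L^2}.
\]
By (F2), $\mathcal L\phi$ is continuous and supported in the support of $\phi$. We claim that for every $k$ there is such a function $\phi_k\in C_0^\infty(B\times I_k)$ with
\begin{equation}\label{claim}
[\phi_k]\le4\cdot2^{-k},\qquad\int_{B\times I_k}\big|D[\Phi(\xi_0+D\phi_k)]\big|^2\,dz\ge c^{-1}16^k .
\end{equation}
The integral is understood to be $+\infty$ if the derivative is not in $L^2$.

The claim finishes the proof. Indeed, the series in $u=\langle\xi_0,x\rangle+\sum_k\phi_k$ converges uniformly and in $L^p(0,T;W^{1,p}(\Omega))$, and its terms have disjoint supports. So $u$ is a weak solution with $f=\sum_k\mathcal L\phi_k\in L^2(\Omega_T)$, and \eqref{claim} shows that (b) fails.

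To prove the claim, fix $k$. We first produce a region where the gradient equals $\xi_k$. Let $\psi\in C_0^\infty(\R^{n+1})$ be nonnegative and equal to $1$ near the origin. Let $h\in C^\infty(\R)$ be bounded and nondecreasing, with $h(y)=y$ near $0$. For $\delta>0$ put
\[
\phi(x,t)=\delta\,\psi(x,t)\,h\big(\langle\xi_k-\xi_0,x\rangle/\delta\big).
\]
Since $\langle\xi_k-\xi_0,e\rangle>0$, we have $\langle D\phi,e\rangle\ge-\delta\|h\|_\infty\|D\psi\|_\infty\ge-K$ for small $\delta$. With such a $\delta$ fixed, $|\xi_0+D\phi|\ge2K$ everywhere, and $\xi_0+D\phi=\xi_k$ near the origin.

Let $t_k$ be the midpoint of $I_k$, and set $\phi^r(x,t)=r\,\phi\big(x/r,(t-t_k)/r^2\big)$. Then
\[
[\phi^r]=r\|\phi\|_{L^\infty}+r^{\frac{n+2}{p}}\|D\phi\|_{L^p}+r^{\frac n2}\|\mathcal L\phi\|_{L^2}.
\]
We fix $r$ so small that $[\phi^r]\le2^{-k}$ and $\phi^r$ is supported in $B\times I_k$.

Next we add an oscillation. Write $\omega=\omega_k$. Choose a box $V\subset B\times I_k$ on which $\xi_0+D\phi^r=\xi_k$, and which is the product of a cube having an edge parallel to $\omega$ and a time interval. Let $V'$ be the concentric box with halved edges. Take $\vartheta\in C_0^\infty(V)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $V'$, and set
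\[
a=\langle DA(\xi_k)\omega,\omega\rangle>0,\qquad\kappa=2^{-k}a^{-1}|V|^{-1/2}.
\]
By \eqref{bad} there are $8^k$-bad segments $[\eta_j,\eta_j+d_j\omega]$, $j\ge 1$, that contain $\xi_k$ and have $d_j\to0$. With $N_j=\kappa/d_j$, define
\[
\varphi_j(x,t)=\vartheta(x,t)\left[\langle\eta_j-\xi_k,x\rangle+d_j\int_0^{\langle\omega,x\rangle}\sin^2(N_jy)\,dy\right].
\]
The bracket and its gradient are $O(d_j)$ on $V$. Hence, as $j\to\infty$, the functions $\varphi_j$, $D\varphi_j$ and $\partial_t\varphi_j$ tend to zero uniformly, and
\[
D^2\varphi_j=\vartheta\,\kappa\,\sin\big(2N_j\langle\omega,x\rangle\big)\,\omega\otimes\omega+o(1)\qquad\text{uniformly}.
\]
The difference $\mathcal L(\phi^r+\varphi_j)-\mathcal L\phi^r$ vanishes outside $V$. On $V$ it equals
\[
\partial_t\varphi_j-\tr\big[DA(\xi_k+D\varphi_j)\,D^2\varphi_j\big],
\]
which is at most $\kappa a+o(1)$ in absolute value. Since $\kappa a|V|^{1/2}=2^{-k}$, for large $j$ the function $\phi_k:=\phi^r+\varphi_j$ satisfies $|\xi_0+D\phi_k|>K$ and the first inequality in \eqref{claim}.

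On $V'$ we have $\xi_0+D\phi_k=\eta_j+d_j\sin^2(N_jy)\,\omega$, with $y=\langle\omega,x\rangle$. So the values of $\Phi(\xi_0+D\phi_k)$ at consecutive multiples $y$ of $\pi/(2N_j)$ differ by
\[
|\Phi(\eta_j+d_j\omega)-\Phi(\eta_j)|>8^k\langle A(\eta_j+d_j\omega)-A(\eta_j),\omega\rangle=8^kd_j\,(a+o(1)).
\]
For large $j$, the Cauchy--Schwarz inequality on each of these intervals gives
\[
\int_{V'}\big|D[\Phi(\xi_0+D\phi_k)]\big|^2\,dz\ge c^{-1}|V|\,\big(8^kd_jN_j\,a\big)^2=c^{-1}16^k .
\]
This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The equivalence and the estimate follow from Theorem \ref{thm1} and Lemma \ref{modellemma}. The field in \eqref{W} is $\Gamma(|\xi|)\xi/|\xi|$ with $\Gamma(s)=(s-1)_+^{p-1/2}s^{-1/2}$. For $s>1$ we have
\[
0\le\Gamma'(s)\le\big(p-\tfrac12\big)(s-1)^{p-\frac32}s^{-\frac12},\qquad\frac{\Gamma(s)}{s}\le\frac{(s-1)^{p-1}}{s}.
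\]
So each of its components satisfies \eqref{condmodel}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

The estimates come from the approximation built in Section \ref{sec4}. For the optimality of $q$ we superpose radial solutions that concentrate on intrinsic cylinders.

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1: the estimates.} We reduce to $Q_R=Q_1$ and take $v_k$ as in Step 1 of Section \ref{sec4}. By Lemma \ref{apriori} and \eqref{energybound},
\begin{gather*}
\limsup_{k\to\infty}\left[\sup_{-1/4<t<0}\int_{B_{1/2}}|Dv_k|^p\,dx+\int_{Q_{1/2}}|\partial_tv_k|^2\,dz\right]\le c\,\mathcal M_1,\\
\limsup_{k\to\infty}\int_{Q_{1/2}}|Dv_k|^q\,dz\le c\,\mathcal M_1^{1+\frac2n}.
\end{gather*}
In view of \eqref{conv}, $u_t\in L^2(Q_{1/2})$ and $\partial_tv_k\rightharpoonup u_t$ weakly in this space. Lower semicontinuity gives the bound for $u_t$ in \eqref{est2}. It also gives
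\[
\int_{B_{1/2}\times I}|Du|^p\,dz\le c\,\mathcal M_1|I|\qquad\text{for every interval }I\subset(-\tfrac14,0),
\]
and Lebesgue's differentiation theorem completes the proof of \eqref{est2}. If $p>\frac{2n}{n+2}$, then $q>p$ and $Dv_k\rightharpoonup Du$ weakly in $L^q(Q_{1/2})$. This proves \eqref{est3}.

\medskip
\textbf{Step 2: the optimality of $q$.} Let $p>\frac{2n}{n+2}$ and $A(\xi)=(|\xi|-1)_+^{p-1}\xi/|\xi|$. Take pairwise disjoint balls $B_{r_k}(x_k)$ in a compact subset of $\Omega$, with $r_k=2^{-k}r_0$. Define $\mu_k$ and $\tau_k$ by
\[
\mu_k^p\,r_k^n=k^{-2},\qquad\tau_k=r_k^2\,\mu_k^{2-p}.
\]
Then $\mu_k\to\infty$ exponentially fast. Also $\tau_k\to0$, because $2+n(p-2)/p>0$. We keep only the indices $k$ for which $\mu_k\ge1$ and $\tau_k<T/4$.

Let $h\in C_0^\infty(0,1)$ and $\chi\in C_0^\infty(-1,1)$ take values in $[0,1]$, with $h=1$ on $[\frac13,\frac23]$ and $\chi=1$ on $[-\frac12,\frac12]$. Put $\chi_k(t)=\chi\big((t-\frac T2)/\tau_k\big)$ and $s_k(x)=|x-x_k|/r_k$, and define
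\[
w_k(x,t)=r_k\big(1-s_k(x)\big)_++\mu_kr_k\,\chi_k(t)\int_{s_k(x)}^\infty h(s)^{\frac1{p-1}}\,ds .
\]
This function vanishes for $x\notin B_{r_k}(x_k)$. Almost everywhere in that ball,
\[
|Dw_k|=1+\mu_k\chi_k\,h(s_k)^{\frac1{p-1}},\qquad A(Dw_k)=-(\mu_k\chi_k)^{p-1}h(s_k)\,\frac{x-x_k}{|x-x_k|}.
\]
In particular the flux is smooth and compactly supported in $x$. Since $\mu_kr_k/\tau_k=\mu_k^{p-1}/r_k$, the function $g_k=\partial_tw_k-\dv A(Dw_k)$ satisfies $|g_k|\le c\,\mu_k^{p-1}/r_k$. It vanishes outside a set of measure $c\,r_k^n\tau_k$. Therefore
\begin{gather*}
\int_{\Omega_T}g_k^2\,dz+\sup_t\int_\Omega|Dw_k|^p\,dx\le c\,\mu_k^pr_k^n=c\,k^{-2},\\
\sup_t\int_\Omega w_k^2\,dx\le c\,\mu_k^2r_k^{n+2}=c\,k^{-2}\tau_k .
\end{gather*}
The balls are disjoint, so $u=\sum_kw_k$ converges in $C^0([0,T];L^2(\Omega))\cap L^p(0,T;W^{1,p}_0(\Omega))$ and $f=\sum_kg_k$ converges in $L^2(\Omega_T)$. Hence $u$ is a weak solution of \eqref{model} with datum $f$. Finally, for $m>q$,
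\[
\int_{B_{r_k}(x_k)\times(T/4,3T/4)}|Du|^m\,dz\ge c^{-1}\mu_k^m\,r_k^n\,\tau_k=c^{-1}\mu_k^{m-q}\,k^{-\frac{2(n+2)}{n}}\longrightarrow\infty .
\]
Thus $Du\notin L^m_\loc(\Omega_T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} P. Ambrosio, \emph{Sharp Sobolev regularity for widely degenerate parabolic equations}, Calc. Var. Partial Differential Equations 64 (2025), Paper No. 32.

\bibitem{AGP} P. Ambrosio, A. G. Grimaldi, A. Passarelli di Napoli, \emph{On the second-order regularity of solutions to widely singular or degenerate elliptic equations}, Ann. Mat. Pura Appl. 205 (2026), 327--364.

\bibitem{AP} P. Ambrosio, A. Passarelli di Napoli, \emph{Regularity results for a class of widely degenerate parabolic equations}, Adv. Calc. Var. 17 (2024); arXiv:2204.05966.

\bibitem{BCS} L. Brasco, G. Carlier, F. Santambrogio, \emph{Congested traffic dynamics, weak flows and very degenerate elliptic equations}, J. Math. Pures Appl. 93 (2010), 652--671.

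\bibitem{CM1} A. Cianchi, V. G. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

\bibitem{CM2} A. Cianchi, V. G. Maz'ya, \emph{Second-order regularity for parabolic $p$-Laplace problems}, J. Geom. Anal. 30 (2020); arXiv:1810.08153.

\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{GP} A. Gentile, A. Passarelli di Napoli, \emph{Higher regularity for weak solutions to degenerate parabolic problems}, arXiv:2301.11795 (2023).

\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GM} U. Guarnotta, S. Mosconi, \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, Anal. PDE 16 (2023); arXiv:2105.12546.

\bibitem{ISV} F. Iandoli, B. Sciunzi, D. Vuono, \emph{On the second-order regularity of widely degenerate elliptic systems}, arXiv:2607.12543 (2026).

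\bibitem{Kim} S. Kim, \emph{Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations}, arXiv:2612.09698 (2026).

\bibitem{Ko} L. V. Kovalev, \emph{Quasiconformal geometry of monotone mappings}, J. Lond. Math. Soc. (2) 75 (2007), 391--408.

\bibitem{KM} T. Kuusi, G. Mingione, \emph{The Wolff gradient bound for degenerate parabolic equations}, J. Eur. Math. Soc. 16 (2014), 835--892.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov, N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, Providence, 1968.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\end{thebibliography}
\end{document}
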